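# Marked order and chain polytopes: a proof by marking one more element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila, Bliem and Salazar proved that the marked order polytope and the marked chain polytope of an integrally marked poset have the same Ehrhart polynomial. We give a short proof that uses no transfer map. Slicing either polytope at a minimal unmarked element simply marks that element, so the two lattice-point counts satisfy the same recurrence. The transfer theorem then follows as a corollary.

## 1. The theorem and its known proofs

Fix a finite poset $P$. A *marking* is any function $\lambda:A\to\mathbb R$, where $A\subseteq P$ contains all minimal and maximal elements of $P$. Let $U=P\setminus A$. The letters $a,b$ denote marked elements, and $p,q,q_i$ denote unmarked ones.

The *marked order polytope* $\mathcal O(\lambda)\subseteq\mathbb R^U$ is defined by
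$$
x_p\le x_q\quad(p<q),\qquad \lambda_a\le x_p\quad(a<p),\qquad x_p\le\lambda_b\quad(p<b).
$$
The *marked chain polytope* $\mathcal C(\lambda)\subseteq\mathbb R^U$ is defined by $y\ge0$ and
$$
\lambda_a+y_{q_1}+\dots+y_{q_k}\le\lambda_b\qquad(a<q_1<\dots<q_k<b,\quad k\ge1).
$$
We call the chains appearing here *$\lambda$-chains*. Both sets are bounded, since every unmarked element lies between two marked ones. Write $\#Q$ for the number of lattice points of $Q$. If $U=\varnothing$, both polytopes consist of one lattice point.

**Theorem 1** ([ABS, Theorem 1.3]). *If $\lambda$ is integral, then $\mathcal O(\lambda)$ and $\mathcal C(\lambda)$ have the same Ehrhart polynomial. That is, there is a polynomial $E$ such that*
$$
\#\bigl(n\mathcal O(\lambda)\bigr)=\#\bigl(n\mathcal C(\lambda)\bigr)=E(n)\qquad\text{for all integers }n\ge1.
$$

This contains Stanley's theorem on order and chain polytopes [S]. It also explains why the Gelfand–Tsetlin and Feigin–Fourier–Littelmann polytopes have equally many lattice points [ABS, §4.1].

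### Previous proofs

The standard proof uses Stanley's piecewise linear transfer map [S], extended to marked posets in [ABS, Theorem 3.4]. The most economical versions I know are those of Fang, Fourier, Litza and Pegel [FFLP, Theorem 2.1] and, for unmarked posets, Fourier [F, Lemma 2.1]. After defining the map, this proof has three steps:

1. Construct an inverse by recursion up the poset.
2. Show by a telescoping estimate that the map sends $\mathcal O$ into $\mathcal C$.
3. Show that the inverse sends $\mathcal C$ into $\mathcal O$, by unwinding the recursion along a chain of maximal weight.

A second route changes one coordinate at a time. Higashitani [H] factors Stanley's map into piecewise linear shears. Fourier [F, Proposition 3.1 and §8.1] describes such shears between consecutive marked chain–order polytopes, an interpolating family introduced by Fang and Fourier [FF]. This also yields equal lattice-point counts, but it requires the larger family of polytopes.

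Slicing has precedents too. Kiritchenko [K] compared the Gelfand–Tsetlin and Feigin–Fourier–Littelmann polytopes by building both inductively from polytopes fibred over a segment. Fang and Fourier [FF, §1] observed that fixing *order* coordinates amounts to marking them. They also gave an example showing that *chain* coordinates cannot in general be used directly as marks.

### What is new

The new ingredient is equivalence (2) below, which I have not found in the literature. In every marked poset, the chain coordinate of a *minimal* unmarked element can be used as a mark after adding a constant.

This one observation replaces the transfer map and all three steps above. The proof needs no piecewise linear function and no intermediate family of polytopes. The equality of the counts is proved from the definitions alone. To see that the common count is a polynomial, we use our only outside result:

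**Ehrhart's theorem** [E]. *If all vertices of a polytope $Q$ are integral, then $\#(nQ)$ agrees with a polynomial in $n$ for all integers $n\ge1$.*

Section 2 is the complete proof of Theorem 1. Section 3 recovers the known refinements.

## 2. The proof

Suppose $U\neq\varnothing$. Choose a minimal element $p$ of $U$, and put
$$
\ell=\max\{\lambda_a: a\in A,\ a<p\},\qquad u=\min\{\lambda_b: b\in A,\ b>p\}.
$$
For $t\in\mathbb R$, let $\lambda^t$ be the marking that extends $\lambda$ by giving $p$ the mark $t$. We write points of $\mathbb R^U$ with the $p$-coordinate first.

**Lemma.** *For all $t\in\mathbb R$ and $z\in\mathbb R^{U\setminus\{p\}}$,*
$$
(t,z)\in\mathcal O(\lambda)\iff \ell\le t\le u\ \text{ and }\ z\in\mathcal O(\lambda^t),\tag{1}
$$
$$
(t-\ell,z)\in\mathcal C(\lambda)\iff \ell\le t\le u\ \text{ and }\ z\in\mathcal C(\lambda^t).\tag{2}
$$

*Proof.* In (1), the inequalities comparing $x_p=t$ with marks say that $\ell\le t\le u$. The other inequalities are the definition of $\mathcal O(\lambda^t)$.

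In (2), the condition $z\ge0$ and the inequalities of chains avoiding $p$ are the same on both sides. No unmarked element lies below $p$. So the $\lambda$-chains containing $p$ are
$$
a<p<q_1<\dots<q_k<b\qquad(k\ge0),
$$
and the $\lambda^t$-chains containing $p$ are $p<q_1<\dots<q_k<b$ with $k\ge1$. In the first kind, the strongest inequality comes from choosing $a$ with $\lambda_a=\ell$. Since $y_p=t-\ell$, it reads
$$
t+z_{q_1}+\dots+z_{q_k}\le\lambda_b .
$$
For $k\ge1$, these are exactly the inequalities of the second kind of chain. For $k=0$, they say that $t\le u$. The only remaining condition, $y_p\ge0$, says that $t\ge\ell$. ∎

**Proof of Theorem 1.** We show that $\#\mathcal O(\lambda)=\#\mathcal C(\lambda)$ for all integral markings, by induction on $|U|$. If $U=\varnothing$, both numbers are $1$. Otherwise $\ell$ and $u$ are integers, and the Lemma and the induction hypothesis give
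$$
\#\mathcal O(\lambda)=\sum_{t=\ell}^{u}\#\mathcal O(\lambda^t)=\sum_{t=\ell}^{u}\#\mathcal C(\lambda^t)=\#\mathcal C(\lambda),
$$
where the sums are empty if $\ell>u$. Since $n\mathcal O(\lambda)=\mathcal O(n\lambda)$ and $n\mathcal C(\lambda)=\mathcal C(n\lambda)$, the counts agree for every dilate.

The common count is a polynomial by Ehrhart's theorem, because $\mathcal O(\lambda)$ has integral vertices. To check this standard fact, let $x\in\mathcal O(\lambda)$ be non-integral. Obtain $x^\pm$ by adding $\pm\varepsilon$ to every non-integer coordinate of $x$. For small $\varepsilon>0$, this preserves all comparisons among coordinates and marks. So $x^\pm\in\mathcal O(\lambda)$, and their midpoint $x$ is not a vertex. ∎

**Example.** Take the poset of [ABS, Figure 2], with relations $0<p<q<r<3$ and $1<q<2$, where marked elements are named by their marks. Here $\ell=0$ and $u=2$. With $s=\max(1,t)$, the slices are
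$$
\mathcal O(\lambda^t)=\{s\le x_q\le2,\ \ x_q\le x_r\le3\},
$$
$$
\mathcal C(\lambda^t)=\{y\ge0,\ \ s+y_q\le2,\ \ s+y_q+y_r\le3\}.
$$
For $t=0,1,2$, each has $5,5,2$ lattice points respectively. So both polytopes have $12$.

## 3. The transfer theorem as a corollary

Theorems 3.4 and 3.5 of [ABS] also give an explicit bijection between the two polytopes. It is further known that $\mathcal C(\lambda)$ has integral vertices when $\lambda$ is integral. For example, [FFLP, Proposition 2.4] proves this using a subdivision into products of simplices. Both facts follow quickly from the Lemma, so the shorter proof loses nothing.

Extend each $x\in\mathbb R^U$ to $P$ by $x_a=\lambda_a$. Define the continuous, piecewise affine map $\Phi_\lambda:\mathbb R^U\to\mathbb R^U$ by
$$
\Phi_\lambda(x)_q=x_q-\max\{x_r: r\in P,\ r<q\}.
$$

**Corollary 2.** *Let $G$ be an additive subgroup of $\mathbb R$ that contains the marks. Then $\Phi_\lambda$ restricts to a bijection*
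$$
\mathcal O(\lambda)\cap G^U\longrightarrow\mathcal C(\lambda)\cap G^U .
$$
*In particular, this holds for $G=\mathbb R$, and for $G=\frac1m\mathbb Z$ with $m\geq 1$ an integer when $\lambda$ is integral.*

*Proof.* Induct on $|U|$, the case $U=\varnothing$ being trivial. With $p$ and $\ell$ as in Section 2, the definition gives
$$
\Phi_\lambda(t,z)=\bigl(t-\ell,\ \Phi_{\lambda^t}(z)\bigr).
$$
Since $\ell\in G$, we have $t\in G$ if and only if $t-\ell\in G$. Now apply the Lemma, together with the induction hypothesis for each $t\in G$ with $\ell\le t\le u$. ∎

**Corollary 3.** *If $\lambda$ is integral, then $\mathcal C(\lambda)$ has integral vertices.*

*Proof.* Let $y\in\mathcal C(\lambda)$ be non-integral. By Corollary 2, $y=\Phi_\lambda(x)$ for a non-integral $x\in\mathcal O(\lambda)$. Take $x^\pm$ as in the proof of Theorem 1. The points $x,x^+,x^-$ satisfy the same comparisons among coordinates and marks. So each maximum defining $\Phi_\lambda$ is attained at a common index for all three. Hence $y$ is the midpoint of $\Phi_\lambda(x^+)$ and $\Phi_\lambda(x^-)$. These are distinct points of $\mathcal C(\lambda)$ by Corollary 2, so $y$ is not a vertex. ∎

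**Remark on conventions.** As in the 2010 version of [ABS], we have not assumed that $\lambda$ is order-preserving. Later papers usually do assume it. In that case, allowing $k=0$ in the definition of $\mathcal C(\lambda)$ adds no constraint. Also, for $x\in\mathcal O(\lambda)$, the maximum over $r<q$ is then attained at an element covered by $q$. Thus $\Phi_\lambda$ agrees on $\mathcal O(\lambda)$ with the transfer map of [ABS], which is written using covers.

For arbitrary markings, covers do not suffice. Consider the chain $a<b<p<c$ with $(\lambda_a,\lambda_b,\lambda_c)=(1,0,2)$. Then $\mathcal O(\lambda)=[1,2]$ and $\mathcal C(\lambda)=[0,1]$. The formula with covers gives the identity map, whereas $\Phi_\lambda(x)=x-1$. Theorem 1 and both corollaries hold as stated, without any monotonicity assumption.

## References

[ABS] F. Ardila, T. Bliem and D. Salazar, *Gelfand–Tsetlin polytopes and Feigin–Fourier–Littelmann polytopes as marked poset polytopes*, arXiv:1008.2365 (2010). Revised version in J. Combin. Theory Ser. A **118** (2011), 2454–2462. Numbering refers to the 2010 version.

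[E] E. Ehrhart, *Sur les polyèdres rationnels homothétiques à n dimensions*, C. R. Acad. Sci. Paris **254** (1962), 616–618.

[F] G. Fourier, *The Hibi–Li face-number conjecture*, arXiv:2609.23629 (2026).

[FF] X. Fang and G. Fourier, *Marked chain-order polytopes*, European J. Combin. **58** (2016), 267–282; arXiv:1508.02232.

[FFLP] X. Fang, G. Fourier, J.-P. Litza and C. Pegel, *A continuous family of marked poset polytopes*, SIAM J. Discrete Math. **34** (2020); arXiv:1712.01037.

[H] A. Higashitani, *Two poset polytopes are mutation-equivalent*, arXiv:2002.01364 (2020).

[K] V. Kiritchenko, *Newton–Okounkov polytopes of flag varieties*, Transform. Groups **22** (2017); arXiv:1506.00362.

[S] R. P. Stanley, *Two poset polytopes*, Discrete Comput. Geom. **1** (1986), 9–23.
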